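\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\bV}{\mathbf V}
\newcommand{\bM}{\mathbf M}
\newcommand{\bR}{\mathbf R}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\DM}{\mathbf{DM}}
\newcommand{\num}{\mathrm{num}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hot}{Hot}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\title{Weight complexes and virtual motives over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this paper we carry over to imperfect fields, with integer coefficients, the weight complex and the virtual motive which Gillet and Soul\'e attached to varieties in characteristic zero. Their statements have to be modified in this setting, and we prove that a modification is needed over every imperfect field.

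Let $\bV$ be the category of smooth projective varieties over a field $k$, and $\bM$ the category of effective Chow motives with integer coefficients. In characteristic zero, Theorem 2 of \cite{GS1} provides for each variety $X$ a bounded complex $W(X)$ in $\bM$. It is functorial and multiplicative, and each closed subvariety $T\subset X$ gives rise to a triangle. Its Euler characteristic $[X]\in K_0(\bM)$ therefore satisfies
\[ [X]=[T]+[X-T]. \tag{0.1} \]
Serre had asked for such a class in all characteristics \cite{Se1}.

In characteristic $p$ the theory is known with coefficients in $\mathbb Q$ \cite{GS2} and in $\Z[1/p]$ \cite{B2,Ke}. With these coefficients one may replace $k$ by its perfect closure $k'$ \cite{CD2}. Without inverting $p$, Bondarko and Kumallagov define weights in a large category of motives \cite{BK}. Annala and Pstr\k{a}gowski treat the motives generated by $\bV$ \cite{AP}. Annala, Satriano and Sundbo deduce a virtual motive for all varieties when $k$ is perfect and admits resolution of singularities \cite{ASS}. Resolution over perfect fields has now been announced in an anonymous Lean project (see \cite{JS,Z}).

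This leaves out fields such as $\F_p(t)$, over which a resolution is regular but need not be smooth. It is remarked in \cite{ASS} that one does not know what to expect there. Heine and {\O}stv{\ae}r show that the complement of an inseparable point in the affine line has a non-dualizable suspension spectrum (\cite{HO}, Example 5.16). This obstructs the usual construction, but does not exclude a weight complex or a class $[X]$ obtained in some other way.

We first construct an integral weight complex whose terms are motives of \emph{regular} projective varieties, with the same bounds on length and dimensions as in characteristic zero (Theorem 1). This is a fairly direct application of Bondarko's weight structures. Regular varieties were used in a similar way, with rational coefficients, in \cite{GS2}. We then show that smooth varieties cannot suffice: over every imperfect field, Theorem 2 of \cite{GS1} is false for every coefficient ring in which $p$ is not invertible (Theorem 2).

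In spite of this, Serre's question has a positive answer with integer coefficients and \emph{smooth} varieties, for numerical equivalence. There is a class $[X]\in K_0(\bM_\num)$ which satisfies (0.1), has the usual value on $\bV$, and lifts the known class with coefficients in $\Z[1/p]$ (Theorem 3). The proof uses the Frobenius map to split the Grothendieck group of smooth motives off that of regular ones. This result is sharp in two respects. When $k$ is imperfect, no such lift is multiplicative, and none is compatible with extension of scalars to $k'$ before $p$ is inverted (Theorem 4).

Theorems 2 and 4 are unconditional. Theorems 1 and 3 assume that function fields have regular projective models. This is known in dimension at most three when $[k:k^p]$ is finite. In higher dimension it is a hypothesis. For fields finitely generated over a perfect field it follows from the announced resolution theorem, which we have not checked. We do not know whether Theorem 3 holds for rational equivalence.

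Section 1 introduces regular motives. Section 2 deals with the weight complex and Section 3 with the class $[X]$. In Section 4 we study products and extension of scalars.

\section{Regular motives}

\subsection{Conventions}
The field $k$ has characteristic $p>0$. We write $k'$, $k^s$ and $\bar k$ for its perfect, separable and algebraic closures. A variety is a reduced separated scheme of finite type over $k$, and products carry the reduced structure. As in \cite{GS1}, the functor $M:\bV\to\bM$ is contravariant, $M(\PP^1)=\one\oplus\LL$, and $K_0$ of an additive category is taken with respect to direct sums. For a pseudo-abelian category $\bA$, the Euler characteristic identifies $K_0(\Hot^b(\bA))$ with $K_0(\bA)$ (\cite{GS1}, Lemma 3).

For $0\le d\le\infty$ consider the following condition.

\medskip
\noindent $R_d(k)$: \emph{every finitely generated extension of $k$ of transcendence degree at most $d$ is the function field of a regular projective variety over $k$.}
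\medskip

Cossart and Piltant proved $R_3(k)$ when $[k:k^p]$ is finite \cite{CP}. In particular $R_3(k')$ always holds.

Suppose that $k$ is finitely generated over a perfect field $F$, and that projective varieties over $F$ have projective resolutions. Then $R_\infty(k)$ holds. Indeed, given $K/k$, choose a morphism of projective $F$-varieties inducing this extension, resolve its source, and take the generic fiber.

\subsection{Motives with compact support}
Let $\DM(S)$ be the stable $\infty$-category of modules over the integral motivic cohomology spectrum, pulled back from $\F_p$ to the scheme $S$. These categories have the six operations, are oriented, and are continuous for projective limits with affine transition maps \cite{Ay,CD1}. For $f:X\to\Spec k$ separated of finite type, put $h(X)=f_!\one$. We use the following known facts.

\begin{itemize}
\item[a)] The object $h(X)=h(X_{\rm red})$ is compact, and its formation commutes with extension of $k$. It is contravariant for proper maps and covariant for open immersions. There are natural localization and Mayer--Vietoris triangles, and $h(X\times Y)=h(X)\otimes h(Y)$ \cite{Ay,CD1}.
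\item[b)] Let $S$ be smooth over $\F_p$ and $Z\subset S$ closed. The motivic cohomology group $H_Z^{2N+n}(S,\Z(N))$ vanishes for $n>0$. For $n=0$ it is the Chow group of cycles on $Z$ which have codimension $N$ in $S$ \cite{V,Bl}.
\item[c)] If $X\to Y$ is a finite universal homeomorphism, then $h(Y)\to h(X)$ becomes invertible after inverting $p$ (\cite{EK}, Theorem 2.1.1). Its cone is compact, hence killed by some $p^a$. So $p^a\cdot1_{h(X)}$ factors through $h(Y)$.
\end{itemize}

\begin{lemma}
Let $X$ and $Y$ be projective varieties, with $Y$ regular and connected. Then $\Hom(h(X),h(Y)[n])$ is zero for $n>0$, and equals $CH_{\dim Y}(X\times Y)$ for $n=0$.
\end{lemma}

\begin{proof}
Embed $X$ in $\PP^N$, and put $Z=X\times Y\subset S=\PP^N_Y$. Let $q:Z\to Y$ be the projection. By adjunction and proper base change, the group in question is
\[ \Hom(q_*\one,\one[n])=\Hom(\one,q^!\one[n])=H_Z^{2N+n}(S,\Z(N)). \]
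The last equality holds because $S\to Y$ is smooth of relative dimension $N$.

The pair $(S,Z)$ is the limit of its models $(S_i,Z_i)$ over the large finitely generated subfields $k_i\subset k$. Each $S_i$ is regular, since $S\to S_i$ is faithfully flat. Spread $S_i$ out over an affine $\F_p$-variety with function field $k_i$. The regular locus is open, so the total space becomes smooth over $\F_p$ after shrinking the base. Thus $S$ is obtained from smooth $\F_p$-schemes by two successive limits along flat affine maps. Motivic cohomology and Chow groups commute with such limits, and b) gives the result.
\end{proof}

\subsection{}
Let $\bR$ be the full subcategory of the homotopy category of $\DM(k)$ formed by the direct summands of the objects $h(X)$, with $X$ regular and projective. We call its objects \emph{regular motives}. On $\bV$, Poincar\'e duality identifies composition with the usual composition of correspondences (\cite{D}, \S5). So $\bM$ is a full subcategory of $\bR$, with $h(X)=M(X)$ for $X$ in $\bV$. The two categories coincide when $k$ is perfect.

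Let $\bD$ be the triangulated subcategory generated by $\bR$. The category $\bR$ is pseudo-abelian, and by Lemma 1 there are no morphisms of positive degree between its objects. This has the following consequences (\cite{B1}, 4.3.2, 5.2.1 and 5.3.1; \cite{So}, \S3).
\begin{itemize}
\item The category $\bD$ is closed under direct summands, and has a bounded weight structure with heart $\bR$. One has $K_0(\bR)=K_0(\bD)$.
\item There is an exact functor $\omega:\bD\to\Hot^b(\bR)$ which is the identity on $\bR$. It commutes with exact functors of stable $\infty$-categories which preserve the hearts.
\end{itemize}
By \cite{B1}, 5.2.1, the category $\Hot^b(\bA)$ is also pseudo-abelian whenever $\bA$ is.

\section{The weight complex}

\subsection{}
Whenever $h(X)$ lies in $\bD$ we put $W(X)=\omega(h(X))$. For regular projective $X$ this is $h(X)$, placed in degree zero.

\begin{theorem}
Assume $R_d(k)$. Then $W(X)\in\Hot^b(\bR)$ is defined for every variety $X$ of dimension at most $d$, and the following hold.
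\begin{itemize}
\item[i)] $W(X)$ is isomorphic to a complex $h(X_0)\to h(X_1)\to\cdots\to h(X_m)$, where $X_i$ is regular and projective and $\dim X_i\le\dim X-i$.
\item[ii)] $W$ is contravariant for proper maps and covariant for open immersions.
\item[iii)] A closed subvariety $T\subset X$ with complement $U$ gives a natural triangle $W(U)\to W(X)\to W(T)\to W(U)[1]$.
\item[iv)] Coverings by two closed, or two open, subvarieties give Mayer--Vietoris triangles.
\item[v)] If $Y$ lies in $\bV$, then $W(X\times Y)$ is defined and is isomorphic to $W(X)\otimes M(Y)$.
\item[vi)] The Euler characteristic $w(X)\in K_0(\bR)$ of $W(X)$ is the only class which satisfies (0.1) and equals $[h(X)]$ for $X$ regular and projective. If $d=\infty$, then $K_0(\bR)$ is a ring and $w(X\times Y)=w(X)w(Y)$ for all $X$ and $Y$.
\end{itemize}
\end{theorem}

\subsection{}
We show by induction on $n=\dim X$ that $h(X)$ lies in $\bD$ and that i) holds. The count of dimensions is that of \cite{GS1}, 2.4.

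By $R_d(k)$, some dense open subset $U\subset X$ is also dense and open in a regular projective variety $\overline U$. The complements $T=X-U$ and $T'=\overline U-U$ have dimension less than $n$. The two localization triangles show first that $h(U)$, and then that $h(X)$, lies in $\bD$.

The complex $W(U)$ is the cone of $h(\overline U)\to W(T')$, shifted by $-1$. So it has terms $h(U_i)$ with $U_0=\overline U$ and $U_i=T'_{i-1}$ for $i>0$, and $\dim U_i\le n-i$. The complex $W(X)$ is the cone of $W(T)[-1]\to W(U)$, so we may take $X_i=U_i\amalg T_i$. This proves i).

Assertions ii), iii) and iv) follow from 1.2 a) by applying $\omega$. For v), the product of a regular variety and a smooth one is regular. Hence $-\otimes h(Y)$ preserves $\bR$ and $\bD$, and commutes with $\omega$.

In vi), additivity comes from iii). Uniqueness follows by induction from
\[ w(X)=w(\overline U)-w(T')+w(T). \tag{2.1} \]
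If $d=\infty$, the K\"unneth formula shows that $\bD$ is stable under tensor product. Then $K_0(\bR)=K_0(\bD)$ is a ring, and $w$ is multiplicative. \qed

\subsection{}
We now ask whether $\bR$ can be replaced by $\bM$, possibly by means of a quite different construction. Let $\Lambda$ be a commutative ring, and $\bM_\Lambda$ the category of effective Chow motives with coefficients in $\Lambda$.

By a \emph{smooth weight complex} with coefficients in $\Lambda$ we mean a contravariant functor $W$, from varieties and proper maps to $\Hot(\bM_\Lambda)$, whose restriction to $\bV$ is $M$ and which has the three properties below. They are consequences of i), iii) and v) in Theorem 2 of \cite{GS1}, the canonical triangles there being natural.
\begin{itemize}
\item[(A)] If $\dim X=0$, then $W(X)$ is a direct summand of the motive of a smooth variety of dimension zero, placed in degree zero.
\item[(B)] Each open immersion $i:U\to X$ gives a triangle
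\[ W(U)\xrightarrow{i_*}W(X)\to W(X-U)\to W(U)[1]. \]
If $\pi:X'\to X$ is proper and is an isomorphism over $U$, and $i':U\to X'$ is the induced immersion, then $\pi^*i_*=i'_*$.
\item[(C)] $W(X\times Y)$ is isomorphic to $W(X)\otimes W(Y)$.
\end{itemize}

\begin{theorem}
If $k$ is imperfect and $p$ is not invertible in $\Lambda$, there is no smooth weight complex with coefficients in $\Lambda$.
\end{theorem}

When $p$ is invertible in $\Lambda$ such a functor exists, by \cite{B2,Ke,CD2} and, for (C), by \cite{Ao}. So $\Z[1/p]$ is the optimal coefficient ring over every imperfect field.

\subsection{}
In the rest of this section $k$ is imperfect. Fix $t\in k-k^p$, and put $\tau=t^{1/p}$ and $L=k(\tau)$. Note that $t$ is transcendental over $\F_p$.

\begin{lemma}
There are an elliptic curve $E$ over $k$ and a closed point $x\in E$ with residue field $L$ whose class is not divisible by $p$ in $\Pic(E)$.
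\end{lemma}

\begin{proof}
Let $E_0$ be an elliptic curve over $\F_p$, and $u:E_0\to\PP^1$ its quotient by $\pm1$. This map is \'etale over $t$ and over $\tau$. Choose $P\in E_0(\bar k)$ with $u(P)=\tau$. The group $\mathrm{Aut}(\bar k/k)$ fixes $\tau$, so it acts on $P$ through a character $\varepsilon$ with values in $\pm1$. Let $E$ be the twist of $E_0$ over $k$ by $\varepsilon$. As a point of $E$, $P$ is fixed by $\mathrm{Aut}(\bar k/k)$, and its field of definition is a separable extension of $L$. That field is therefore $L$. Let $x$ be the corresponding closed point.

Suppose that $[x]=pD$. Then $D$ has degree one, so it is the class of a point $P_1\in E(k)$. Over $\bar k$ we get $p(P-P_1)=0$. The torsion points of $E_0$ are defined over $\bar\F_p\subset k^s$. Hence $P$ is defined over $k^s$, which is absurd.
\end{proof}

\subsection{}
To prove Theorem 2, suppose that $W$ exists. After dividing by a maximal ideal containing $p$, we may assume that $\Lambda$ is a field of characteristic $p$.

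By (A), $W(\Spec L)$ is an Artin motive, and can be viewed as a finite-dimensional Galois representation over $\Lambda$. The reduced product of $\Spec L$ with itself is $\Spec L$. By (C) this representation is isomorphic to its tensor square, so it is $0$ or $\one$. Using (C) again we get
\[ W(\PP^1_L)\simeq0\quad\text{or}\quad W(\PP^1_L)\simeq\one\oplus\LL. \tag{2.2} \]

Take $E$ and $x$ as in Lemma 2. Let $\pi:S'\to S=E\times\PP^1$ be the blow up of the closed point $(x,0)$. Its exceptional divisor $D$ is isomorphic to $\PP^1_L$. Let $s_0,s_\infty:E\to S'$ be the proper transforms of $E\times\{0\}$ and $E\times\{\infty\}$, and put
\[ \delta=s_\infty^*-s_0^*:W(S')\to M(E). \]
The graphs of $\pi s_0$ and $\pi s_\infty$ are rationally equivalent, so $\delta\pi^*=0$. Applying (B) to $U=S-\{(x,0)\}$ gives $\delta i'_*=\delta\pi^*i_*=0$. Therefore $\delta$ factors through $W(D)$.

Choose a line bundle $H$ on $S$ such that $\pi^*H\otimes\mathcal O(-D)$ is very ample. Let $\varphi:S'\to\PP^N$ be the corresponding embedding, and put $\psi=(\mathrm{pr}_1\pi,\varphi):S'\to E\times\PP^N$. The hyperplane class defines a morphism
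\[ \gamma:M(E)\otimes\LL\to M(E\times\PP^N)\xrightarrow{\psi^*}W(S'). \]
For $s=s_0$ or $s_\infty$, the map $\psi s=(1,\varphi s)$ is a morphism of $\bV$. So $s^*\gamma$ can be computed in $\bM_\Lambda$, and it is multiplication by $c_1((\varphi s)^*\mathcal O(1))$. The two pull-backs of $H$ to $E$ are isomorphic, while $s_0^*\mathcal O(D)=\mathcal O(x)$ and $s_\infty^*\mathcal O(D)=\mathcal O$. If $\Delta$ is the diagonal of $E$, it follows that
\[ \delta\gamma=\Delta_*[x]\quad\text{in}\quad\Hom(M(E)\otimes\LL,M(E))=CH^2(E\times E)\otimes\Lambda. \]

This morphism factors through one of the objects (2.2). Since $\Hom(M(E)\otimes\LL,\one)=CH^2(E)\otimes\Lambda=0$, it factors through $\LL$. This means that
\[ \Delta_*[x]=a\times b\qquad\text{with }a,b\in\Pic(E)\otimes\Lambda. \]
Projecting to the two factors we find $[x]=\deg(b)\,a=\deg(a)\,b$. Taking degrees gives $\deg(a)\deg(b)=p=0$ in the field $\Lambda$. So one of the two degrees vanishes, and $[x]=0$ in $\Pic(E)\otimes\Lambda$. Then $[x]=0$ in $\Pic(E)/p$, contrary to Lemma 2. \qed

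\section{The virtual motive of a variety}

\subsection{}
Write $\bA=\bM_\num(k)$ and $\bA'=\bM_\num(k')$ for the categories of effective numerical motives with integer coefficients. Their groups of morphisms are free of finite rank (\cite{Kl}, 3.5). By the projection formula, a cycle is numerically trivial if and only if it becomes so over a given algebraic extension.

Under $R_d(k')$, Theorem 1 over $k'$ attaches to each $k$-variety $X$ of dimension at most $d$ a canonical class $w(X_{k'})\in K_0(\bA')$. Let $\bA'[1/p]$ be the category of numerical motives over $k'$ with coefficients in $\Z[1/p]$.

\begin{theorem}
Assume $R_d(k)$ and $R_d(k')$. One can attach to every variety $X$ of dimension at most $d$ a class $[X]\in K_0(\bM_\num(k))$ in such a way that:
\begin{itemize}
\item[i)] if $X$ lies in $\bV$, then $[X]$ is the class of $M(X)$;
\item[ii)] if $T\subset X$ is closed, then $[X]=[T]+[X-T]$;
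\item[iii)] $[X]$ and $w(X_{k'})$ have the same image in $K_0(\bA'[1/p])$.
\end{itemize}
\end{theorem}

The proof occupies 3.2 to 3.5.

\subsection{Frobenius}
Base change by the $p$-th power map of $k$ defines an additive functor $\Phi:\bA\to\bA$, with $\Phi M(X)=M(X^{(p)})$. The next lemma is well known over finite fields.

\begin{lemma}
The relative Frobenius maps $F_X:X\to X^{(p)}$ define a natural transformation $F^*:\Phi\to1_{\bA}$, which is invertible after inverting $p$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ in $\bV$ be connected, let $n=\dim Y$, and let $Z\subset X\times Y$ be integral of codimension $n$. Naturality amounts to the equality of cycles
\[ (1\times F_Y)_*[Z]=(F_X\times1)^*[Z^{(p)}] \]
on $X\times Y^{(p)}$. The map $1\times F_Y$ is a finite flat homeomorphism of degree $p^n$, so we may check this after pulling back by it. The left side then becomes $p^n[Z]$. The right side becomes the pull-back of $[Z]$ by the absolute Frobenius of $X\times Y$. This is also $p^n[Z]$, because in a regular local ring of dimension $n$ the $p$-th powers of a regular system of parameters generate an ideal of colength $p^n$.

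Finally, the composite of the graph of $F_X$ and its transpose, in either order, is $p^{\dim X}$ times the diagonal.
\end{proof}

For an additive category $\bB$, let $\bB/p$ have the same objects, with the groups of morphisms reduced modulo $p$.

\begin{lemma}
Let $M$ and $N$ be objects of $\bA$ which are isomorphic in $\bA/p$ and have the same class in $K_0(\bA')$. Then $[M]=[N]$ in $K_0(\bA)$.
\end{lemma}

\begin{proof}
Put $\xi=[N]-[M]$, and choose $f:M\to N$ invertible modulo $p$. By Lemma 3 we have a complex
\[ C:\quad\Phi M\xrightarrow{(\Phi f,\,F^*)}\Phi N\oplus M\xrightarrow{F^*-f}N. \]
It is contractible modulo $p$, where $f$ and $\Phi f$ are invertible. It is contractible after inverting $p$, where $F^*$ is invertible. So $\Hom^\bullet(C,C)$ is a bounded complex of free abelian groups of finite rank which is acyclic both modulo $p$ and after inverting $p$. It is therefore acyclic, and $C$ is contractible. Taking the Euler characteristic of $C$ gives $\Phi\xi=\xi$.

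On the other hand, $M_{k'}\oplus P\simeq N_{k'}\oplus P$ for some $P$ in $\bA'$. The object $P$, this isomorphism and its inverse are defined over $k^{1/p^n}$ for large $n$. The $p^n$-th power map identifies $k^{1/p^n}$ with $k$, and turns extension of scalars into $\Phi^n$. Hence $\xi=\Phi^n\xi=0$.
\end{proof}

\subsection{}
Let $\bR_d\subset\bR$ be the full subcategory generated, under direct sums and summands, by $\bM$ and by the motives of regular projective varieties of dimension at most $d$. By Theorem 1, the class $w(X)$ is defined and additive in $K_0(\bR_d)$ for $\dim X\le d$.

By $R_d(k')$, extension of scalars sends $\bR_d$ into the category $\bD$ of the field $k'$. Applying $\omega$ and passing to numerical equivalence, we get an additive functor
\[ \beta:\bR_d\to\Hot^b(\bA'). \]
Let $\bB$ be the pseudo-abelian envelope of the quotient of $\bR_d$ by the morphisms which $\beta$ kills. Then $\beta$ extends to a faithful functor on $\bB$. So the groups of morphisms of $\bB$ are finitely generated. A correspondence between varieties of $\bV$ is killed by $\beta$ exactly when it is numerically trivial. Hence $\bA$ is a full subcategory of $\bB$, closed under direct summands.

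\begin{lemma}
For every object $N$ of $\bB$, some $p^a\cdot1_N$ factors through an object of $\bA$.
\end{lemma}

\begin{proof}
We may assume that $N=h(X)$, with $X$ regular and projective of dimension at most $d$. The induction of 2.2, carried out over $k'$, builds $h(X_{k'})$ from motives of smooth projective varieties by finitely many localization triangles. The schemes and maps involved are all defined over $k^{1/p^n}$ for large $n$. Identify this field with $k$ as above. We find that $h(X^{(p^n)})$ lies in the triangulated category generated by $\bM$. So $\omega(h(X^{(p^n)}))$ is isomorphic to a complex $C$ with terms in $\bM$.

The relative Frobenius $X\to X^{(p^n)}$ is a finite universal homeomorphism. By 1.2 c), some $p^a\cdot1_{h(X)}$ factors through $C$ in $\Hot^b(\bR)$. Since $h(X)$ is concentrated in degree zero, it factors through $C^0$ in $\bR$.
\end{proof}

\subsection{}
The main point of the proof is the following.

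\begin{proposition}
The map $K_0(\bA)\to K_0(\bB)$ is injective, and its cokernel is a free abelian group.
\end{proposition}

\begin{proof}
Suppose that an additive category has finite groups of morphisms. Then the Krull--Schmidt theorem holds in its pseudo-abelian envelope. Hence direct sums can be cancelled in the category itself. Its $K_0$ is then a subgroup of a free abelian group, and so is free.

Let $M$ and $N$ in $\bA$ have the same class in $K_0(\bB)$, so that $M\oplus P\simeq N\oplus P$ for some $P$ in $\bB$. The groups of morphisms of $\bB/p$ are finite. Cancelling $P$ there, we see that $M$ and $N$ are isomorphic in $\bA/p$. Applying $\beta$, we see that they have the same class in $K_0(\bA')$. By Lemma 4, $[M]=[N]$ in $K_0(\bA)$.

Now let $\overline\bB$ be the quotient of $\bB$ by the morphisms which factor through an object of $\bA$. By Lemma 5 its groups of morphisms are finitely generated torsion groups, hence finite. So $K_0(\overline\bB)$ is free. It remains to see that the surjection $K_0(\bB)/K_0(\bA)\to K_0(\overline\bB)$ is injective. The argument for this goes back to Heller \cite{He}.

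Let $f:N\to N'$ become invertible in $\overline\bB$, with inverse represented by $g$. Write $1-gf=ba$, where $a:N\to M$ and $b:M\to N$, with $M$ in $\bA$. Then $(f,a):N\to N'\oplus M$ is a split monomorphism, and we get $N'\oplus M\simeq N\oplus M'$. Since $(f,a)$ is invertible in $\overline\bB$, the object $M'$ is zero there. So $M'$ is a summand of an object of $\bA$, and lies in $\bA$. Thus $[N']-[N]$ lies in $K_0(\bA)$, as required.
\end{proof}

\subsection{}
We can now prove Theorem 3. Let $\lambda:K_0(\bB)\to K_0(\bA')\to K_0(\bA'[1/p])$ be induced by $\beta$. Every object of $\bA'$ is defined over some $k^{1/p^n}$. Its $n$-th Frobenius twist is then defined over $k$, and by Lemma 3 over $k'$ the two are isomorphic in $\bA'[1/p]$. Therefore $\lambda(K_0(\bB))=\lambda(K_0(\bA))$.

It follows that $\ker\lambda$ maps onto $K_0(\bB)/K_0(\bA)$. By Proposition 1 this surjection has a section. The section defines a retraction $\rho:K_0(\bB)\to K_0(\bA)$ such that $\lambda\rho=\lambda$. Put
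\[ [X]=\rho(w(X)). \]
Properties i) and ii) follow from those of $w$. For iii), compare $\lambda(w(X))$ with the image of $w(X_{k'})$. Both are additive in $X$, and by the definition of $\beta$ they agree when $X$ is regular and projective. By the induction used for (2.1), they agree for all $X$. \qed

\begin{corollary}
Assume that projective varieties over perfect fields have projective resolutions, and let $k$ be any field of characteristic $p$. Every linear relation among smooth projective varieties in the Grothendieck group of $k$-varieties also holds in $K_0(\bM_\num(k))$.
\end{corollary}

\begin{proof}
The relation comes from a finitely generated subfield $k_0\subset k$. By 1.1, Theorem 3 applies to $k_0$ with $d=\infty$. So the relation holds in $K_0(\bM_\num(k_0))$, and we extend scalars to $k$.
\end{proof}

\section{Products and extension of scalars}

\subsection{}
Let $k$ be imperfect, with $t$, $\tau$ and $L$ as in 2.4. No resolution of singularities is used in this section.

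For $M$ in $\bA$ and an algebraic extension $F$ of $k$, put $N^i(M_F)=\Hom(\LL^{\otimes i},M_F)$. For the motive of a variety, this is the group of cycles of codimension $i$ over $F$ modulo numerical equivalence. The groups $N^0(M_{k^s})$ and $N^0(M_{\bar k})$ are equal. Call this group $N^0(M)$, and let $b(M)$ be its rank. Then $b:K_0(\bA)\to\Z$ is a ring homomorphism, which on $\bV$ counts geometric connected components. Any class satisfying iii) in Theorem 3 has $b([\Spec L])=1$.

\begin{theorem}
Let $k$ be any imperfect field.
\begin{itemize}
\item[i)] Let $X\mapsto[X]\in K_0(\bA)$ be defined on all varieties and satisfy i) and ii) of Theorem 3. Assume that $[\Spec L\times Y]=[\Spec L]\cdot[Y]$ for all $Y$ in $\bV$. Then $b([\Spec L])=0$. In particular, no class with the three properties of Theorem 3 is multiplicative.
\item[ii)] There is a regular projective curve $X$ over $k$ such that $(X_{k'})_{\rm red}$ is smooth, and its class in $K_0(\bA')$ does not come from $K_0(\bA)$.
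\end{itemize}
\end{theorem}

Both assertions imply the corresponding ones for Chow motives. We do not know whether a multiplicative class with $b([\Spec L])=0$ exists. It could not lift the class with rational coefficients.

\subsection{A derivation}
For $M$ in $\bA$ put $Q(M)=N^1(M_{\bar k})/N^1(M_{k^s})$. Since $\bar k/k^s$ is purely inseparable, this is a finite $p$-group. Its length $r(M)$ defines an additive map $r:K_0(\bA)\to\Z$.

\begin{lemma}
For $\xi,\eta\in K_0(\bA)$ one has $r(\xi\eta)=r(\xi)b(\eta)+b(\xi)r(\eta)$.
\end{lemma}

\begin{proof}
Exterior products give a natural map
\[ (Q(M)\otimes N^0(M'))\oplus(N^0(M)\otimes Q(M'))\to Q(M\otimes M'). \]
It is enough to show that it is bijective. By naturality and additivity we may take $M$ and $M'$ to be the motives of connected smooth projective varieties $X$ and $X'$ over $k^s$. These have rational points $x$ and $x'$. Restriction to $X\times\{x'\}$ and $\{x\}\times X'$ gives a left inverse of our map.

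For surjectivity, consider a line bundle on $(X\times X')_{\bar k}$ which is trivial on these two subvarieties. It corresponds to a homomorphism from the Albanese variety of $X_{\bar k}$ to the reduced Picard variety of $X'_{\bar k}$. Both abelian varieties, with their universal objects, are defined over $k^s$ (\cite{Gr1}, \S3). By Chow's theorem (\cite{C}, \S3) so is the homomorphism, and hence so is the line bundle.
\end{proof}

\subsection{}
To prove Theorem 4 i), let $G=\Z/p\Z$. We use the construction of Godeaux and Serre \cite{Se2}. Let $G$ act on the projective space of $k[G]^4$; the fixed locus has codimension $4(p-1)\ge4$. Embed the quotient by invariant forms of a suitable degree, and take a general linear section $S$ of dimension three. Since $k$ is infinite, $S$ can be chosen over $k$, smooth, and disjoint from the image of the fixed locus. Its inverse image $V$ is a smooth complete intersection on which $G$ acts freely, and $\mathcal O_V(1)$ is $G$-linearized. For every field $F\supset k$ the group $\Pic(V_F)$ is generated by $\mathcal O(1)$ (\cite{Gr2}, XII 3.7).

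View $\PP^{p-1}$ as the space of lines in the $k$-vector space $L$. Let a generator $\sigma$ of $G$ act on it through multiplication by $\tau$. Put
\[ Y=(V\times\PP^{p-1})/G,\qquad Y'=S\times\PP^{p-1}. \]
Both varieties lie in $\bV$ and are geometrically connected.

A line bundle on $Y_F$ is the same as a bundle $\mathcal O(m,n)$ on $(V\times\PP^{p-1})_F$ together with a $G$-linearization. The linear maps above give an isomorphism $\sigma^*\mathcal O(m,n)\simeq\mathcal O(m,n)$ whose $p$-th power is the scalar $t^{\pm n}$. Any other isomorphism differs from it by an element of $F^*$. So a linearization exists exactly when $t^n$ is a $p$-th power in $F$, and it is then unique. Consequently
\[ \Pic(Y_{k^s})=\Z\oplus p\Z,\qquad\Pic(Y_{\bar k})=\Z\oplus\Z. \]
No non-zero class in these groups is numerically trivial, as one sees on the cover $V\times\PP^{p-1}$. Hence $r(Y)=1$. The same computation, with the trivial action on $\PP^{p-1}$, gives $r(Y')=0$.

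Over $L$ the bundle $\mathcal O(0,1)$ descends to $Y_L$. So $Y_L\to S_L$ is the projective bundle of a vector bundle, and it is Zariski locally trivial. Thus the $k$-varieties $Y_L$ and $Y'_L$ can be cut into isomorphic pieces, and $[Y_L]=[Y'_L]$.

Put $e=[\Spec L]$ and $\eta=[Y]-[Y']$. Our assumption gives $e\eta=0$, while $b(\eta)=0$ and $r(\eta)=1$. By Lemma 6, $0=r(e\eta)=b(e)$. \qed

\subsection{}
To prove Theorem 4 ii), let $X$ be an elliptic curve over $L$ with $j$-invariant $\tau$, viewed as a variety over $k$. Then $(X_{k'})_{\rm red}=X\otimes_Lk'$. Put $E=X\otimes_L\bar k$, and write $M(E)=\one\oplus H\oplus\LL$ in $\bM_\num(\bar k)$. Since $\tau$ is transcendental over $\F_p$, we have $\mathrm{End}(H)=\mathrm{End}(E)=\Z$.

For $M$ in $\bM_\num(\bar k)$, let $\mu(M)$ be the rank modulo $p$ of the composition pairing
\[ \Hom(M,H)\times\Hom(H,M)\to\Z. \]
This number is additive in $M$, and $\mu(M(E))=1$. So it suffices to show that $\mu(M(Z_{\bar k}))=0$ for every $Z$ in $\bV$.

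If this fails, there are correspondences $M(E)\to M(Z_{\bar k})\to M(E)$ whose composite acts on $H$ as an integer $n$ prime to $p$. They induce homomorphisms
\[ E\to\Pic^0(Z_{\bar k})_{\rm red}\to E \]
with composite $n$. The middle term is defined over $k$ \cite{Gr1}. By Chow's theorem its abelian subvarieties are defined over $k^s$ (\cite{C}, \S3), and this applies to the image $E'$ of $E$. The isogeny $E'\to E$ has degree prime to $p$, so its kernel is defined over $k^s$ too. Then $E$ is defined over $k^s$, and $\tau\in k^s$. This is a contradiction. \qed

\subsection{}
The last two arguments also show that the class of Theorem 3 is not unique when $k$ is imperfect and $d\ge1$. The integer $\mu(w(X_{k'})_{\bar k})$ is additive in $X$ and vanishes on $\bV$, but it is not identically zero. The element $\eta$ of 4.3 is non-zero, and it vanishes in $K_0(\bA')$ by the projective bundle formula. So $X\mapsto[X]+\mu(w(X_{k'})_{\bar k})\,\eta$ is a second class with the same three properties.

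\end{document}
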